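\documentclass[fleqn,11pt]{amsart}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks[4]

\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{lemma}{\textsc{Lemma}}
\theoremstyle{remark}
\newtheorem{remark}{\textsc{Remark}}

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TE}{\mathcal{T}^*\mathcal{E}}
\newcommand{\Bz}{\mathsf{B}}
\let\phi=\varphi

\begin{document}

\title[The Lagrangian extension of the 5D Mart{\'\i}nez Alonso--Shabat
equation]{The Lagrangian extension of the five-dimensional Mart{\'\i}nez
Alonso--Shabat equation: symmetries of all orders and compatible recursion
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We find all local symmetries and conservation laws, with no bound on the
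  order, for the 5D Mart{\'\i}nez Alonso--Shabat equation~$\E$
  \begin{equation*}
    u_{yz}=u_{tx}+u_y\,u_{xs}-u_x\,u_{ys}
  \end{equation*}
  and for its cotangent equation~$\TE$. The former has point symmetries only,
  and the latter has exactly one higher symmetry modulo point ones. To every
  rational function of three variables we assign a recursion operator
  for~$\TE$, and we prove that all these operators are hereditary and
  pairwise compatible. They include both families found by Krasil'shchik and
  Morozov, whose assertion that the first family is not compatible is thereby
  corrected.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the Euler--Lagrange system
\begin{equation}\label{eq:system}
  \begin{array}{rcl}
    u_{yz}&=&u_{tx}+u_y\,u_{xs}-u_x\,u_{ys},\\
    v_{yz}&=&v_{tx}+u_y\,v_{xs}-u_x\,v_{ys}+2\,u_{ys}\,v_x-2\,u_{xs}\,v_y.
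  \end{array}
\end{equation}
Its first line is the 5D Mart{\'\i}nez Alonso--Shabat equation~$\E$,
see~\cite{MAS,MS,BKMV15}, and the whole system is the cotangent
equation~$\TE$. Krasil'shchik and Morozov~\cite{KM} computed its symmetries of
order~$\le3$, among which is the higher symmetry $(0,u_{sss})$. They also
constructed two families of recursion operators, with two parameters each. For
the first family they proved the hereditary property and stated that distinct
members are incompatible. They asked about the origin of the higher symmetry
and about the group structure of the recursion operators.

We prove the following.
\begin{enumerate}
\item The list in~\cite{KM} exhausts the local symmetries of~$\TE$ of
  \emph{all} orders. More generally, we find all symmetries of the
  systems~$\E_m$ obtained by replacing the coefficient~$2$
  in~\eqref{eq:system} with any $m\in\mathbb{R}$. Symmetries of order~$>1$
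  exist only for $m=1$ and $m=2$. We also find all local conservation laws
  of~$\E$ and~$\TE$.
\item Every nonzero element of the field
  $\mathbb{R}(\lambda,x+\lambda z,y+\lambda t)$ defines a recursion operator
  for~$\TE$, and the coverings in which these operators are realized carry no
  others. The two families of~\cite{KM} correspond to particular
  linear-fractional functions.
\item All these operators are hereditary, and any two are compatible. In
  particular, the incompatibility statement of~\cite[Proposition~7]{KM} has to
  be reversed. Remark~\ref{rem:KM} explains the discrepancy.
\end{enumerate}

Higher symmetries of cotangent equations were discovered in~\cite{BKMV14} by
computations in bounded order for several 3D and 4D equations. A
classification in all orders is known for the Yang--Mills equations with a
semi-simple structure group~\cite{Poh}, but it does not apply to the present
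system. We use the approach to Nijenhuis brackets through odd symmetries
from~\cite{KV,K22}; it was later applied to a parametric family of operators
for another equation in~\cite{KM23}. For a 4D reduction of~$\E$, Jahnov\'a and
Voj\v{c}\'ak~\cite{JV} found two invertible recursion operators that commute
under composition, and conjectured that these generate all the others.

Two ideas used below are well known. One is to read~$\E$ as a self-dual
Yang--Mills equation for a Lie algebra of vector fields. The other is that the
basic recursion operator is multiplication by~$\lambda$ on the twistor space,
see~\cite{MW,DM}. The Lie algebra behind~\eqref{eq:system} appears in a
related context in~\cite{OR}.

Section~\ref{sec:prelim} fixes the notation, and the results are proved in
Section~\ref{sec:main}. In Subsection~\ref{sec:lax} the Lax pair is used to
obtain two lemmas on symbols, on which all the classification results rest.
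Subsections~\ref{sec:sym} and~\ref{sec:cl} treat symmetries and conservation
laws. The recursion operators are constructed in Subsection~\ref{sec:ro}, and
their brackets are computed in Subsection~\ref{sec:nij}.
Section~\ref{sec:concl} collects some open questions.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the terminology of~\cite{Boch} and identify an equation with its
infinite prolongation. Symmetries and cosymmetries are solutions of the
linearized equation and of its adjoint, respectively. A solution of the
linearized equation that lives on a covering is a shadow. The linearization of
a function~$\phi$ is denoted by~$\ell_\phi$ and the total derivatives
by~$D_i$.

The tangent equation of a system with unknown~$U$ is obtained by appending the
linearized system for an odd unknown. A recursion operator is a pair of
coverings of the tangent equation with a common total space~$\W$,
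see~\cite{Marvan}. Thus it is given by two shadows $\Theta$, $\tilde\Theta$
on~$\W$ that are linear in the odd variables, and it takes $\Theta$
to~$\tilde\Theta$. As in~\cite{K22,KM}, the operator is called regular if $\W$
has odd symmetries $\mathbf{X}$ and~$S$ with
\begin{equation}\label{eq:regular}
  \mathbf{X}(U)=\Theta,\quad \mathbf{X}(\Theta)=0,\quad
  S(U)=\tilde\Theta,\quad S(\Theta)=-\mathbf{X}(\tilde\Theta).
\end{equation}
These are lifts of the Cartan differential and of the shadow~$\tilde\Theta$.
For two operators that share $\W$, $\Theta$, and~$\mathbf{X}$, the Nijenhuis
bracket is the supercommutator $S\circ S'+S'\circ S$. The operators are
compatible if it vanishes, and an operator compatible with itself is
hereditary. The lifts involve constants of integration. Ours will be given
explicitly, and they extend those chosen in~\cite{KM}.

For $a\in\mathbb{R}$, let $L^{(a)}_f=f\,D_s+a\,D_s(f)$ be the action of the
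vector field $f\partial_s$ on densities of weight~$a$, and let
$[f,g]=L^{(-1)}_fg$. Put
\begin{equation*}
  F=u_{yz}-u_{tx}+[u_x,u_y],\qquad
  \Box_a=D_yD_z-D_tD_x+L^{(a)}_{u_x}D_y-L^{(a)}_{u_y}D_x.
\end{equation*}
Then $\E=\{F=0\}$, $\ell_F=\Box_{-1}$, and $\ell_F^*=\Box_2$. We set
\begin{equation*}
  \E_m=\{F=0,\ \Box_mv=0\},
\end{equation*}
so that $\E_2=\TE$. Define a Lie bracket of pairs by
\begin{equation*}
  [(f,g),(f',g')]=\bigl([f,f'],\,L^{(m)}_fg'-L^{(m)}_{f'}g\bigr).
\end{equation*}
With $U=(u,v)$, the system~$\E_m$ becomes
\begin{equation*}
  \mathbf{F}=U_{yz}-U_{tx}+[U_x,U_y]=0.
\end{equation*}
The operators $\nabla_z=D_z+[U_x,\cdot\,]$ and $\nabla_t=D_t+[U_y,\cdot\,]$
satisfy $[\nabla_z,\nabla_t]=[\mathbf{F},\cdot\,]$, and the linearization
of~$\mathbf{F}$ is
\begin{equation*}
  \Box=D_y\nabla_z-D_x\nabla_t=\nabla_zD_y-\nabla_tD_x.
\end{equation*}

A multi-index is called \emph{normal} if it does not contain both $y$ and~$z$.
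The same word is used for polynomials and operators that involve only such
multi-indices. The independent variables $x^i=t,x,y,z,s$ and the normal
derivatives $u_I$, $v_I$ are internal coordinates on~$\E_m$. Functions are
smooth and depend on finitely many of these coordinates. All arguments remain
valid on any open coordinate box, so functions with singularities are covered
as well.

The principal symbol of every~$\Box_a$ is
\begin{equation*}
  Q(\xi)=\xi_y\,\xi'_z-\xi_x\,\xi'_t,\qquad
  \xi'_z=\xi_z+u_x\xi_s,\quad \xi'_t=\xi_t+u_y\xi_s.
\end{equation*}
This form has rank~$4$ and hence is irreducible. Any polynomial in~$\xi$ is
congruent modulo~$Q$ to a unique normal one. Let $w$ be $u$ or~$v$. Up to
terms of order~$<n$ in~$w$, rewriting $\sum_{|I|=n}c_Iw_I$ in internal
coordinates amounts to reducing $\sum c_I\xi^I$ modulo~$Q$. The
three-dimensional planes
\begin{equation*}
  \Pi_\lambda=\{\xi'_z=\lambda\,\xi_x,\ \xi'_t=\lambda\,\xi_y\},
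  \qquad\lambda\in\mathbb{R},
\end{equation*}
fill a dense part of the cone $Q=0$, and a polynomial that vanishes on all of
them is divisible by~$Q$. We use $\alpha=\xi_x$, $\beta=\xi_y$, $\gamma=\xi_s$
as coordinates on~$\Pi_\lambda$.

Finally, $f=\sum_jf_j(t,x,y,z)\,\lambda^j$ is called a \emph{twistor
polynomial} if
\begin{equation}\label{eq:twistor}
  f_z=\lambda f_x,\qquad f_t=\lambda f_y.
\end{equation}
Let $\PP_n$ be the space of twistor polynomials of degree~$\le n$
in~$\lambda$. It consists of the polynomials of total degree~$\le n$ in
$\lambda$, $x+\lambda z$, $y+\lambda t$. Indeed, \eqref{eq:twistor} says that
$f$ is a function of these three quantities, and the relations
$f_{j,x}=f_{j+1,z}$, $f_{j,y}=f_{j+1,t}$, $f_{n+1}=0$ show that $f_j$ is a
polynomial of degree~$\le n-j$ in $x$,~$y$.

\section{The 5D Mart{\'\i}nez Alonso--Shabat equation and its extensions}
\label{sec:main}

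\subsection{Lax representations and symbols}\label{sec:lax}

The operators
\begin{equation*}
  Z_a=D_z+L^{(a)}_{u_x}-\lambda D_x,\qquad
  T_a=D_t+L^{(a)}_{u_y}-\lambda D_y
\end{equation*}
commute on~$\E$; for $a=0$ they form the Lax pair of~\cite{MS}. Consider
scalar operators in total derivatives on~$\E_m$ with coefficients polynomial
in~$\lambda$. Let $I_a$ be the left ideal generated by $Z_a$ and~$T_a$. Note
that
\begin{equation*}
  \Box_a=D_yZ_a-D_xT_a\in I_a.
\end{equation*}
Since $Z_a$ and $T_a$ commute, every operator is congruent modulo~$I_a$ to a
unique \emph{reduced} operator, that is, one containing only $D_x$, $D_y$,
and~$D_s$. Reduction does not raise the order, and it restricts the symbol
to~$\Pi_\lambda$.

Let $\Delta$ be a reduced operator of order~$\le k$, and let
$\rho(\alpha,\beta,\gamma)$ be its symbol of degree~$k$. Then
\begin{equation}\label{eq:reduce}
  \Box_b\Delta\equiv D_y(Z_b\Delta-\Delta Z_a)-D_x(T_b\Delta-\Delta T_a)
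  \pmod{I_a}.
\end{equation}
The right-hand side is reduced and has order~$\le k+1$. Its symbol of
degree~$k+1$ is $H_{b-a}(\rho)$, where
\begin{gather*}
  H_d(\rho)=V(\rho)-\gamma\,(e_x\rho_\alpha+e_y\rho_\beta+e_s\rho_\gamma)
  +d\,e_s\,\rho,\qquad e_i=\beta\,u_{xi}-\alpha\,u_{yi},\\
  V=\beta\,(D_z+u_xD_s-\lambda D_x)-\alpha\,(D_t+u_yD_s-\lambda D_y).
\end{gather*}
Here $V$ acts on the coefficients of~$\rho$.

\begin{lemma}\label{lem:symbol}
  Let a symbol~$\rho$ of degree~$k$ satisfy
  \begin{equation}\label{eq:H}
    H_d(\rho)=\gamma^k\bigl(h\,(\beta v_x-\alpha v_y)
    +h'\,D_s^j(\beta u_x-\alpha u_y)\bigr),
  \end{equation}
  where $j\ge2$ and $h$, $h'$ depend on $t,x,y,z,\lambda$ only. Then
  $h=h'=0$. Moreover, either $\rho=0$, or $d=k$ and $\rho=f\gamma^k$ with a
  twistor polynomial~$f$.
\end{lemma}

\begin{proof}
  By continuity we may assume $(\alpha,\beta)\ne0$ and $\gamma\ne0$. For an
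  auxiliary covector~$\chi$ put
  \begin{equation*}
    l_1=\beta\,(\chi'_z-\lambda\chi_x)-\alpha\,(\chi'_t-\lambda\chi_y),
    \qquad l_2=\beta\chi_x-\alpha\chi_y.
  \end{equation*}
  The nonzero form~$l_1$ is the symbol of~$V$. Both $l_1$ and $Q(\chi)$ vanish
  on~$\Pi_\lambda$, whereas $l_2$ does not.

  We treat first $w=v$ and then, once $\rho$ is known to be independent
  of~$v$, $w=u$. Suppose that $\rho$ has order~$\le n$ in~$w$, and consider
  the normal polynomial
  $P=\sum_{|I|=n}(\partial\rho/\partial w_I)\,\chi^I$. The derivatives of~$w$
  of order~$n+1$ enter $V(\rho)$ through $l_1P$ modulo~$Q$. If they occur
  nowhere else in~\eqref{eq:H}, then $Q$ divides~$l_1P$. Hence $P=0$, and the
  order of~$\rho$ drops.

  For $w=v$ this descent stops at $n=0$, where we get $l_1P=h\gamma^kl_2$.
  Restriction to~$\Pi_\lambda$ gives $h=0$. Then $P=0$, so $\rho$ does not
  depend on~$v$.

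  For $w=u$ the descent first stops at $n=j$, where
  $l_1P\equiv h'\gamma^k\chi_s^j\,l_2$ modulo~$Q$. Restriction
  to~$\Pi_\lambda$ gives $h'=0$. The descent now continues down to $n=1$,
  where the second derivatives of~$u$ yield
  \begin{equation*}
    l_1P\equiv l_2\,\bigl(\gamma\rho_\alpha\chi_x+\gamma\rho_\beta\chi_y
    +(\gamma\rho_\gamma-d\rho)\chi_s\bigr)\pmod Q.
  \end{equation*}
  Restricting to~$\Pi_\lambda$ once more, we get $\rho_\alpha=\rho_\beta=0$
  and $\gamma\rho_\gamma=d\rho$, and then $P=0$. So
  $\rho=f(x^i,u,\lambda)\,\gamma^k$ with $(k-d)f=0$, and \eqref{eq:H} becomes
  $V(f)=0$. The coefficients of $u_z$ and~$u_x$ give $f_u=f_s=0$. What remains
  is~\eqref{eq:twistor}.
\end{proof}

\begin{lemma}\label{lem:order}
  Let $\Delta\ne0$ be a normal operator of order~$k$ that does not depend
  on~$\lambda$, and let $\Box_b\Delta\equiv M\pmod{I_a}$ with $\ord M\le k$.
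  Then $k=b-a$, and the leading part of~$\Delta$ is $c\,D_s^k$ with a constant
  $c\ne0$. If, in addition, $k\ge1$ and $\ord M<k$, then $2a=1-k$.
\end{lemma}

\begin{proof}
  Let $\sigma$ be the symbol of~$\Delta$. Being normal, it does not vanish on
  all the planes~$\Pi_\lambda$. By Lemma~\ref{lem:symbol}, $k=b-a$ and
  $\sigma|_{\Pi_\lambda}=f\gamma^k$. Setting $\alpha=\beta=0$ shows that $f$
  does not depend on~$\lambda$. By~\eqref{eq:twistor} it is a constant~$c$,
  and so $\sigma=c\,\xi_s^k$.

  For $k\ge1$ and any function~$g$, the Leibniz rule gives
  \begin{equation*}
    L^{(a+k)}_gD_s^k-D_s^kL^{(a)}_g
    =-\tfrac12k\,(2a+k-1)\,D_s^2(g)\,D_s^{k-1}+\text{lower order terms}.
  \end{equation*}
  Let $\rho$ be the symbol of degree~$k-1$ of the reduction of
  $\Delta-cD_s^k$. If $\ord M<k$, then \eqref{eq:reduce} implies
  \begin{equation*}
    H_k(\rho)=\tfrac12c\,k\,(2a+k-1)\,\gamma^{k-1}D_s^2(\beta u_x-\alpha u_y).
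  \end{equation*}
  Hence $2a+k-1=0$ by Lemma~\ref{lem:symbol}.
\end{proof}

\subsection{Symmetries}\label{sec:sym}

Below $A$ and $B$ are arbitrary functions of $t,z,s$, and
\begin{equation*}
  G_b(A)=u\,A_s+b\,u_sA+x\,A_z+y\,A_t.
\end{equation*}
We also need the fields $K=K^tD_t+K^xD_x+K^yD_y+K^zD_z$ with
\begin{equation}\label{eq:K}
  \begin{array}{l}
    K^z=c_1+c_{11}z+c_{12}t+z\,(\nu_1z+\nu_2t),\\
    K^t=c_2+c_{21}z+c_{22}t+t\,(\nu_1z+\nu_2t),\\
    K^x=c_3+c_0z+(c_{11}-\nu_0)\,x+c_{12}y+z\,(\nu_1x+\nu_2y),\\
    K^y=c_4+c_0t+c_{21}x+(c_{22}-\nu_0)\,y+t\,(\nu_1x+\nu_2y),
  \end{array}
\end{equation}
which depend on twelve constants. We put $\nu=\nu_0+\nu_1z+\nu_2t$.

\begin{proposition}\label{prop:kernel}
  For any $b\in\mathbb{R}$, the space of solutions $\phi\in C^\infty(\E)$ of
  $\Box_b\phi=0$ is spanned by the functions $G_b(A)$ and~$B$, together with
  \begin{itemize}
  \item $K(u)+\nu u$, if $b=-1$\textup{;}
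  \item $u_s$ and the functions $C(t,x,y,z)$ with $C_{yz}=C_{tx}$, if
    $b=0$\textup{;}
  \item $u_{ss}$, if $b=1$\textup{;}
  \item $u_{sss}$, if $b=2$.
  \end{itemize}
  In particular, all symmetries of~$\E$ are point ones, and its cosymmetries
  are $G_2(A)+B+c\,u_{sss}$, $c\in\mathbb{R}$.
\end{proposition}

\begin{proof}
  The listed functions are solutions because of the following identities on
  the jet space:
  \begin{align}
    &\Box_bB=0,\qquad \Box_bG_b(A)=L^{(b)}_FA,\label{eq:id1}\\
    &\Box_bD_s^{b+1}u=D_s^{b+1}F,\qquad b=0,1,2,\label{eq:id2}\\
    &\Box\bigl(K(U)+\nu U\bigr)
      =\bigl(K+\nu+\tfrac12\dv K\bigr)\mathbf{F}.\label{eq:id3}
  \end{align}
  Identity~\eqref{eq:id1} follows from $D_xG_b(A)=(D_z+L^{(b)}_{u_x})A$ and
  $D_yG_b(A)=(D_t+L^{(b)}_{u_y})A$. Identity~\eqref{eq:id2} follows from
  \begin{equation}\label{eq:cocycle}
    D_s^{b+1}[f,g]=L^{(b)}_fD_s^{b+1}g-L^{(b)}_gD_s^{b+1}f,\qquad b=0,1,2.
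  \end{equation}
  The linear part of~\eqref{eq:id3} is the conformal covariance of
  $D_yD_z-D_tD_x$. Its quadratic part holds because $K^z$, $K^t$, $\nu$ do not
  depend on $x$, $y$, and $K^x_x+K^y_y+\nu=\frac12\dv K$.

  Now let $\phi$ be any solution, and let $k$ be its order.

  \emph{Step 1: reduction to the first order.} Linearizing $\Box_b\phi=0$, we
  obtain
  \begin{equation*}
    \Box_b\,\ell_\phi\equiv M\pmod{I_{-1}},\qquad
    M(q)=L^{(b)}_{q_y}D_x\phi-L^{(b)}_{q_x}D_y\phi,
  \end{equation*}
  where $\ord M\le2$. Let $k\ge2$. By Lemma~\ref{lem:order}, $k=b+1$ and
  $\phi-c\,D_s^ku$ has order~$<k$. If $k\ge3$, the last assertion of that
  lemma gives $k=3$. So $b$ is $1$ or~$2$, and $\phi-c\,D_s^ku$ is again a
  solution. Its order differs from $b+1$ and is therefore at most~$1$.

  \emph{Step 2: linearity in the first derivatives.} Let $k\le1$. Write
  $Q=\sum Q^{pr}\xi_p\xi_r$ with symmetric~$Q^{pr}$. On~$\E$ the second
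  derivatives range over the hyperplane $\sum Q^{pr}u_{pr}=0$, and
  $\Box_b\phi$ is a polynomial of degree~$\le2$ in them. Since
  $\Box_0u_i=u_{xs}u_{yi}-u_{ys}u_{xi}$ on~$\E$, its quadratic part is
  \begin{equation*}
    \sum\phi_{u_iu_j}Q^{pr}u_{ip}u_{jr}
    +(b+1)\sum\phi_{u_i}\,(u_{xs}u_{yi}-u_{ys}u_{xi}).
  \end{equation*}
  Substitute $u_{ij}=\xi_i\xi_j+\chi_i\chi_j$ with $\xi\in\Pi_\lambda$,
  $\chi\in\Pi_\mu$, and put $\sigma(\xi)=\sum\phi_{u_i}\xi_i$. After
  cancelling the factor $\xi_x\chi_y-\xi_y\chi_x$ we get
  \begin{equation*}
    (\lambda-\mu)\sum\phi_{u_iu_j}\xi_i\chi_j
    +(b+1)\bigl(\xi_s\sigma(\chi)-\chi_s\sigma(\xi)\bigr)=0.
  \end{equation*}
  If $b\ne-1$, the case $\lambda=\mu$ shows that $\sigma|_{\Pi_\lambda}$ is
  proportional to~$\gamma$ for all~$\lambda$, whence $\sigma=\phi_{u_s}\xi_s$.
  So for every~$b$ the second summand vanishes identically, and
  $\phi_{u_iu_j}=0$. Thus
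  \begin{equation*}
    \phi=\textstyle\sum K^i\,u_i+g,
  \end{equation*}
  where $K^i$ and $g$ are functions of $x^j$ and~$u$. For $b\ne-1$, only~$K^s$
  among the~$K^i$ can be nonzero.

  \emph{Step 3: the remaining equations.} Put $Y_z=D_z+u_xD_s$,
  $Y_t=D_t+u_yD_s$, and $N_j=\sum u_iD_jK^i+D_jg$. The part of $\Box_b\phi$
  that is linear in the second derivatives vanishes if and only if $Q(\xi)$
  divides
  \begin{equation*}
    \xi_yY_z\sigma+\xi'_zD_y\sigma-\xi_xY_t\sigma-\xi'_tD_x\sigma
    +b\,\xi_s\,(\xi_xN_y-\xi_yN_x).
  \end{equation*}
  For a derivation~$Y$ write $\widehat Y=YK^s-u_xYK^z-u_yYK^t$. Expansion in
  the variables $\xi_x,\xi_y,\xi'_z,\xi'_t,\xi_s$ gives
  \begin{gather}
    \begin{array}{l}
      D_yK^z=D_xK^t=Y_tK^x=Y_zK^y=0,\\
      D_yK^x=Y_tK^z,\qquad D_xK^y=Y_zK^t,\qquad D_xK^z=D_yK^t,\\
      Y_zK^x=Y_tK^y,\qquad Y_zK^z-D_xK^x=Y_tK^t-D_yK^y,
    \end{array}\label{eq:det1}\\
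    \widehat D_x=\widehat D_y=0,\qquad \widehat Y_z=bN_x,\qquad
    \widehat Y_t=bN_y.\label{eq:det2}
  \end{gather}

  Let $b\ne-1$. Then \eqref{eq:det2} says that $K^s=K^s(t,z,s)$,
  $Y_zK^s=b\,D_xg$, and $Y_tK^s=b\,D_yg$. For $b\ne0$ we put $K^s=bA$ and get
  $\phi=G_b(A)+B$. For $b=0$ the function~$K^s$ is constant, so $\Box_0g=0$.
  The coefficients of $u_yu_z$, $u_t$, $u_z$ in this equation give
  $g_{uu}=g_{ux}=g_{uy}=0$. Subtracting $G_0(A)$ with $A_s=g_u$, we may assume
  $g_u=0$. Then $g_{xs}=g_{ys}=0$ and $g_{yz}=g_{tx}$, so $g=B+C$.

  Let $b=-1$. The first two lines of~\eqref{eq:det1} show that $K^t$, $K^x$,
  $K^y$, $K^z$ do not depend on $u$ and~$s$. The equation $\widehat D_x=0$
  gives $K^s_u=K^z_x$, while the coefficient of~$u_z$ in $\widehat Y_z+N_x=0$
  gives $K^s_u=-K^z_x$. Hence $K^s=-A(t,z,s)$, and $K^z$, $K^t$ depend on
  $t,z$ only. By~\eqref{eq:det1}, the same is true of the function
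  $\nu=K^z_z-K^x_x=K^t_t-K^y_y$, and
  \begin{equation*}
    K^x=x\,(K^z_z-\nu)+y\,K^z_t+p(t,z),\qquad
    K^y=x\,K^t_z+y\,(K^t_t-\nu)+p'(t,z).
  \end{equation*}
  The conditions $K^x_t=K^y_z=0$ and $K^x_z=K^y_t$ now read $p_t=p'_z=0$,
  $p_z=p'_t$, and
  \begin{equation*}
    K^z_{tt}=K^t_{zz}=0,\qquad K^t_{tt}=2K^z_{tz}=2\nu_t,\qquad
    K^z_{zz}=2K^t_{tz}=2\nu_z.
  \end{equation*}
  Cross-differentiation shows that $\nu$ is affine, and we arrive
  at~\eqref{eq:K}. Finally, \eqref{eq:det2} gives $g_x=A_z$, $g_y=A_t$, and
  $g_u=A_s+\nu$. So $\phi=K(u)+\nu u+G_{-1}(A)+B$.
\end{proof}

\begin{proposition}\label{prop:sym}
  For any $m\in\mathbb{R}$, the algebra $\sym\E_m$ of local symmetries of all
  orders is spanned by
  \begin{equation}\label{eq:lifts}
    K(U)+\nu U,\qquad \bigl(G_{-1}(A),\,-L^{(m)}_Av\bigr),\qquad (B,0),
  \end{equation}
  by $(0,v)$, and by the pairs $(0,\psi)$, where $\psi$ runs over the
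  solutions listed in Proposition~\ref{prop:kernel} for $b=m$.

  In particular, $\E_m$ has symmetries of order~$>1$ if and only if
  $m\in\{1,2\}$. Every symmetry of~$\TE$ is the sum of a symmetry of
  order~$\le1$ and a constant multiple of $(0,u_{sss})$.
\end{proposition}

\begin{proof}
  A pair $(\phi,\psi)$ is a symmetry if and only if
  \begin{equation}\label{eq:symm}
    \Box_{-1}\phi=0,\qquad
    \Box_m\psi+L^{(m)}_{D_x\phi}v_y-L^{(m)}_{D_y\phi}v_x=0.
  \end{equation}
  The first pair in~\eqref{eq:lifts} is a symmetry by~\eqref{eq:id3}. The
  second equals $[U,\mathbf{A}]+x\mathbf{A}_z+y\mathbf{A}_t$ with
  $\mathbf{A}=(A,0)$, and $\Box$ takes it to $[\mathbf{F},\mathbf{A}]$. For
  the other pairs, \eqref{eq:symm} is immediate.

  Conversely, let $(\phi,\psi)$ be a symmetry, and let $\Delta$ and $\Delta'$
  be the linearizations of $\phi$ and~$\psi$ with respect to~$v$. Then
  $\Box_{-1}\Delta\in I_m$. If $\Delta\ne0$ has order~$k$, then $k=-1-m$ by
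  Lemma~\ref{lem:order}. For $k\ge1$ we would also have $2m=1-k$, that is,
  $k=-3$. Hence $\phi=c\,v+\phi_0$, where $\phi_0\in\sym\E$ and the
  constant~$c$ vanishes unless $m=-1$. By Proposition~\ref{prop:kernel}, we
  can subtract symmetries~\eqref{eq:lifts} so as to get $\phi_0=0$.

  The second equation in~\eqref{eq:symm} now gives
  \begin{equation*}
    \Box_m\Delta'\equiv M\pmod{I_m},\qquad
    M(q)=2c\,\bigl([q_y,v_x]-[q_x,v_y]\bigr).
  \end{equation*}
  As $\ord M\le2$, Lemma~\ref{lem:order} excludes $\ord\Delta'\ge2$. The
  symbol~$\rho$ of degree~$1$ of the reduction of~$\Delta'$ satisfies
  $H_0(\rho)=-2c\,\gamma\,(\beta v_x-\alpha v_y)$. So $c=0$ by
  Lemma~\ref{lem:symbol}. Then $M=0$, and $\Delta'$ is a constant~$c'$ by
  Lemma~\ref{lem:order}. Thus $\psi-c'v$ is a function on~$\E$ annihilated
  by~$\Box_m$.
\end{proof}

\begin{remark}\label{rem:cocycle}
  For $m=2$ we recover the list of~\cite[Proposition~1]{KM}. As there, and in
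  the abstract, its symmetries of order~$\le1$ are referred to as point ones.

  By~\eqref{eq:cocycle}, the exceptional solutions $u_s$, $u_{ss}$, $u_{sss}$
  are the classical $1$-cocycles of the Lie algebra of vector fields on the
  line with values in densities, see~\cite{Fuks}. The third one is the outer
  derivation of~\cite[Proposition~2]{KM}. Proposition~\ref{prop:sym} shows
  that in the family~$\E_m$ such cocycles are the only source of higher
  symmetries. The order~$3$ is forced by Lemma~\ref{lem:order}: it is the
  difference between the weight~$2$ of cosymmetries and the weight~$-1$ of
  symmetries.\hfill$\diamond$
\end{remark}

\subsection{Conservation laws}\label{sec:cl}

Both $\E$ and $\TE$ take the Cauchy--Kovalevskaya form in the variables
$y\pm z$. Therefore their conservation laws, modulo trivial ones, are
determined by their generating functions, which are
cosymmetries~\cite{Boch,Olver}. For the system~$\TE$ with the Lagrangian~$vF$,
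the generating functions are the Noether symmetries.

\begin{proposition}\label{prop:cl}
  The generating functions of the local conservation laws of~$\E$ are exactly
  $G_2(A)+B+c\,u_{sss}$. Those of~$\TE$ form the hyperplane in $\sym\TE$
  spanned by
  \begin{gather*}
    \bigl(K(u)+\nu u,\ K(v)+(\tfrac12\dv K-\nu)\,v\bigr),\qquad
    \bigl(G_{-1}(A),\,-L^{(2)}_Av\bigr),\qquad (B,0),\\
    (0,G_2(A)),\qquad (0,B),\qquad (0,u_{sss}).
  \end{gather*}
\end{proposition}

\begin{proof}
  For $\psi=G_2(A)+B+c\,u_{sss}$ we have
  $\ell_\psi^*(F)=-L^{(2)}_FA-c\,D_s^3F$. By \eqref{eq:id1}
  and~\eqref{eq:id2}, the variational derivative $\Box_2\psi+\ell^*_\psi(F)$
  of~$\psi F$ is zero. So $\psi F$ is a total divergence. Together with
  Proposition~\ref{prop:kernel}, this proves the first assertion. It also
  shows that $(0,\psi)$ is a Noether symmetry.

  By \eqref{eq:id3} and~\eqref{eq:id1}, the three symmetries in the first line
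  take $vF$ to $\sum D_i(K^ivF)$, $-D_s(AvF)$, and~$0$, respectively. Hence
  they are Noether symmetries too. Since $\frac12\dv K-2\nu$ is a constant,
  the listed symmetries together with $(0,v)$ span $\sym\TE$.

  It remains to exclude $(0,v)$. A Noether symmetry acts on conservation laws
  by the Jacobi bracket with their generating
  symmetries~\cite[\S5.3]{Olver}. The bracket of $(0,v)$ with~$U_x$ is zero.
  However, the nontrivial conservation law generated by~$U_x$ has a current
  that is linear and homogeneous in~$v$, so $(0,v)$ takes it to itself rather
  than to zero.
\end{proof}

\subsection{Recursion operators}\label{sec:ro}

Let $q_0,\dots,q_n$ be odd two-component unknowns. Denote by~$\W_n$ the system
that consists of~$\E_m$, the equation $\Box q_0=0$, and
\begin{equation}\label{eq:tower}
  q_{j+1,x}=\nabla_zq_j,\qquad q_{j+1,y}=\nabla_tq_j,\qquad 0\le j<n.
\end{equation}
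The compatibility condition for~$q_{j+1}$ is $\Box q_j=0$, and
\eqref{eq:tower} implies $\Box q_{j+1}=[\nabla_z,\nabla_t]q_j=0$. So $\W_n$ is
a tower of Abelian coverings over the tangent equation~$\W_0$. Its odd
internal coordinates are the normal derivatives of~$q_0$ and the derivatives
of $q_1,\dots,q_n$ with respect to $t,z,s$. Dropping the second components, we
obtain the corresponding objects and statements for~$\E$.

For $h=\sum_{j\le n}h_j(t,x,y,z)\lambda^j$ put $q^h=\sum h_jq_j$. By
\eqref{eq:tower} and~\eqref{eq:twistor},
\begin{equation}\label{eq:shift}
  D_xq^{\lambda h}=\nabla_zq^h,\qquad D_yq^{\lambda h}=\nabla_tq^h
  \qquad\text{for }h\in\PP_{n-1}.
\end{equation}

\begin{proposition}\label{prop:ro}
  Let $f\in\PP_n$. Then $q^f$ is a shadow for~$\E_m$. Over the set of points
  $(t,x,y,z)$ at which $f$ is a nonzero polynomial in~$\lambda$, the map
  $\tau_f\colon(U,q_0,\dots,q_n)\mapsto(U,q^f)$ is a covering
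  $\W_n\to\W_0$.

  Conversely, for $\TE$ and for~$\E$, every shadow on~$\W_n$ that is linear in
  the odd variables equals~$q^f$ for some $f\in\PP_n$.
\end{proposition}

\begin{proof}
  Pull $q^f$ back to~$\W_{n+1}$. There \eqref{eq:shift} holds for $h=f$, and
  cross-differentiation gives $\Box q^f=0$.

  For the other assertions we use the Lax pair $\nabla_zq=\lambda q_x$,
  $\nabla_tq=\lambda q_y$. For $q=(\theta,\omega)$ it reads
  \begin{equation}\label{eq:lax}
    Z_{-1}\theta=T_{-1}\theta=0,\qquad
    Z_m\omega=L^{(m)}_\theta v_x,\qquad T_m\omega=L^{(m)}_\theta v_y.
  \end{equation}
  The substitution $q_j=\lambda^jq$ maps this system to~$\W_n$ and turns $q^f$
  into~$fq$.

  The map~$\tau_f$ is linear on the fibers. So it is a covering if the normal
  derivatives of the two components of~$q^f$ are linearly independent at each
  point. A linear relation between them gives
  $\Delta_1(f\theta)+\Delta_2(f\omega)=0$ at that point, with normal
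  $\Delta_1$ and~$\Delta_2$. Put $\theta=0$. Then the leading symbol
  of~$\Delta_2$ vanishes on every~$\Pi_\lambda$ with $f(\lambda)\ne0$, whence
  $\Delta_2=0$. For the same reason $\Delta_1=0$.

  To prove the converse, we first show that the substitution $q_j=\lambda^jq$
  preserves the order of any nonzero linear expression in the internal
  coordinates of the first components of $q_0,\dots,q_n$. The resulting symbol
  is $\sum_j\lambda^j\sigma_j|_{\Pi_\lambda}$, where $\sigma_0$ is normal and
  $\sigma_1,\dots,\sigma_n$ are polynomials in $\xi'_z$, $\xi'_t$,~$\xi_s$. For
  a monomial of the $j$th summand, the degree in~$\lambda$ minus the degree in
  $\alpha,\beta$ equals~$j$ if $j\ge1$ and is nonpositive if $j=0$. Hence the
  summands cannot cancel. The same argument applies to the second components
  when $\theta=0$.

  Now let $m=2$, and let $(\Phi^{11}+\Phi^{12},\,\Phi^{21}+\Phi^{22})$ be a
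  linear shadow, where $\Phi^{il}$ involves the $l$th components only. We
  restrict it to~\eqref{eq:lax} and apply Lemma~\ref{lem:symbol} three times.
  \begin{itemize}
  \item For $\theta=0$, the term~$\Phi^{12}$ becomes a reduced
    operator~$\Delta$ with $\Box_{-1}\Delta\in I_2$. Here $d=-3$, so
    $\Phi^{12}=0$.
  \item For $\Phi^{11}$ we have $d=0$. So it has order zero and is the first
    component of some~$q^f$, $f\in\PP_n$. Subtracting~$q^f$, we may assume
    $\Phi^{11}=0$. Then $\Box_2(\Phi^{21}+\Phi^{22})=0$.
  \item Putting $\theta=0$ again, we find in the same way that $\Phi^{22}$ is
    the second component of some~$q^h$, $h\in\PP_n$.
  \end{itemize}
  Thus $\Box_2(h\omega+\Delta\theta)=0$ on~\eqref{eq:lax}, where $\Delta$ now
  denotes the reduced operator that corresponds to~$\Phi^{21}$. For any twistor
  polynomial~$h'$, Eqs.~\eqref{eq:lax} and~\eqref{eq:reduce} give
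  \begin{align*}
    \Box_2(h\omega+h'\theta_{sss})
    &=D_y\bigl(h\,L^{(2)}_\theta v_x+h'L^{(2)}_\theta u_{xsss}\bigr)\\
    &\quad-D_x\bigl(h\,L^{(2)}_\theta v_y+h'L^{(2)}_\theta u_{ysss}\bigr).
  \end{align*}
  This is a reduced operator of order~$\le2$ applied to~$\theta$. So, by
  Lemma~\ref{lem:symbol} with $d=3$, there is a twistor polynomial~$h'$ such
  that $\Delta-h'D_s^3$ has order~$\le1$. The symbol~$\rho$ of degree~$1$ of
  this difference satisfies
  \begin{equation*}
    H_3(\rho)=-2\gamma\,\bigl(h\,(\beta v_x-\alpha v_y)
    +h'D_s^3(\beta u_x-\alpha u_y)\bigr).
  \end{equation*}
  Lemma~\ref{lem:symbol} gives $h=h'=0$, and then $\Delta=0$. For~$\E$, only
  the argument for~$\Phi^{11}$ is needed.
\end{proof}

Thus any two nonzero polynomials $f,g\in\PP_n$ define a recursion operator
\begin{equation*}
  \mathcal{R}_{f/g}\colon\qquad\Theta=q^g\ \longmapsto\ \tilde\Theta=q^f,
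\end{equation*}
and for~$\TE$ no other recursion operator is realized on~$\W_n$.

The operator depends only on the fraction~$f/g$, in the following sense. Let
$0\ne h\in\PP_{n'}$. By~\eqref{eq:shift}, the substitution
$q_j\mapsto q^{\lambda^jh}$ defines a map $\pi_h\colon\W_{n+n'}\to\W_n$.
On~\eqref{eq:lax} it is multiplication by~$h$, so it is a covering by the
symbol arguments of the last proof. It pulls $q^g$ and $q^f$ back to $q^{gh}$
and~$q^{fh}$. In particular, any finite set of our operators can be realized
on a single~$\W_n$ with a common denominator.

For $n=1$ and $f_1g_0-f_0g_1\ne0$, we can pass from $q_0$, $q_1$ to $\Theta$,
$\tilde\Theta$. System~\eqref{eq:tower}, multiplied by $f_1g_0-f_0g_1$, then
takes the form
\begin{equation}\label{eq:moebius}
  \begin{array}{rcl}
    g_1\nabla_z\tilde\Theta+D_x(g_0\tilde\Theta)
    &=&f_1\nabla_z\Theta+D_x(f_0\Theta),\\
    g_1\nabla_t\tilde\Theta+D_y(g_0\tilde\Theta)
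    &=&f_1\nabla_t\Theta+D_y(f_0\Theta).
  \end{array}
\end{equation}
Comparison with~\cite[Eqs.~(23)--(26)]{KM} shows that the operators
$\hat{\mathcal{R}}_{\kappa,\mu}$ and $\hat{\mathcal{S}}_{\kappa,\lambda_0}$ of
that paper\footnote{The last terms in~\cite[Eq.~(26)]{KM} contain misprints.
The Laurent expansion described there gives~\eqref{eq:moebius}.} correspond,
respectively, to the functions
\begin{equation}\label{eq:KMfamilies}
  -\lambda-\kappa\,(y+\lambda t)-\mu\,(x+\lambda z)\qquad\text{and}\qquad
  \frac{\lambda_0-\lambda-\kappa\,(y+\lambda t)}{x+\lambda z}.
\end{equation}

\begin{remark}
  The operator $\mathcal{R}_{f/g}$ takes $q^g$ to~$q^f$, and
  $\mathcal{R}_{h/f}$ takes $q^f$ to~$q^h$. Also $q^{f+h}=q^f+q^h$. Hence,
  modulo images of zero, the operators compose and add in the same way as the
  fractions. This answers the question on the group structure raised
  in~\cite{KM}: both families lie in a commutative group, the multiplicative
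  group of the field
  $\mathbb{R}(\lambda,x+\lambda z,y+\lambda t)$.\hfill$\diamond$
\end{remark}

\subsection{Nijenhuis brackets}\label{sec:nij}

Since the $q_j$ are odd, $[q_i,q_k]=[q_k,q_i]$, and the cyclic sum of
$[[q_i,q_j],q_k]$ is zero. For a polynomial
$P=\sum P_{ik}\lambda_1^i\lambda_2^k$ with coefficients depending on
$t,x,y,z$, put
\begin{equation*}
  \langle P\rangle=\sum P_{ik}\,[q_i,q_k].
\end{equation*}
For polynomials $h$ and $f$ of degree~$\le n$ in~$\lambda$, the B\'ezoutian
\begin{equation*}
  \Bz(h,f)=\frac{h(\lambda_1)f(\lambda_2)-h(\lambda_2)f(\lambda_1)}
  {\lambda_1-\lambda_2}
\end{equation*}
is a symmetric polynomial of degree~$\le n-1$ in each variable. Given
$f\in\PP_n$, $n\ge1$, define an odd evolutionary field~$S_f$ by
\begin{equation}\label{eq:S}
  S_f(U)=q^f,\qquad
  S_f(q_j)=\tfrac12\bigl\langle\Bz(\lambda^j,f)\bigr\rangle,\quad 0\le j\le n.
\end{equation}

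\begin{proposition}\label{prop:nij}
  For every $m$ and all $f,h\in\PP_n$, the field~$S_f$ is a symmetry of~$\W_n$,
  and
  \begin{equation}\label{eq:anti}
    S_f\circ S_h+S_h\circ S_f=0.
  \end{equation}
  Consequently, all the recursion operators~$\mathcal{R}_{f/g}$ are regular
  and hereditary, and any two of them are compatible. This holds, in
  particular, for the union of the two families~\eqref{eq:KMfamilies}.
\end{proposition}

\begin{proof}
  Write $\Bz_j=\Bz(\lambda^j,f)$.

  \emph{Step 1: $S_f$ is a symmetry.} We know that
  $S_f(\mathbf{F})=\Box q^f=0$, and the equation $\Box q_0=0$ follows
  from~\eqref{eq:tower}. The first equation in~\eqref{eq:tower} is preserved if
  \begin{equation}\label{eq:need}
    D_xS_f(q_{j+1})-\nabla_zS_f(q_j)=[D_xq^f,q_j].
  \end{equation}
  Put $\langle P\rangle'=\sum P_{ik}[q_{i,x},q_k]$. Both $D_x$ and $\nabla_z$
  are derivations of the bracket. Using the symmetry of~$\Bz_j$
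  and~\eqref{eq:tower}, we find that the left-hand side of~\eqref{eq:need}
  equals
  \begin{equation*}
    \langle\Bz_{j+1}-\lambda_1\Bz_j\rangle'
    +\tfrac12\langle\partial_x\Bz_{j+1}-\partial_z\Bz_j\rangle.
  \end{equation*}
  The definition of~$\Bz_j$ and the relation $f_z=\lambda f_x$ give
  \begin{equation*}
    \Bz_{j+1}-\lambda_1\Bz_j=f(\lambda_1)\,\lambda_2^j,\qquad
    \partial_x\Bz_{j+1}-\partial_z\Bz_j
    =f_x(\lambda_1)\,\lambda_2^j+f_x(\lambda_2)\,\lambda_1^j.
  \end{equation*}
  So the left-hand side of~\eqref{eq:need} is
  $\sum_i[f_i\,q_{i,x}+f_{i,x}\,q_i,\,q_j]$, as required. The second equation
  in~\eqref{eq:tower} is treated in the same way, with $y,t$ in place
  of~$x,z$.

  \emph{Step 2: the fields anticommute.} As $S_f$ is linear in~$f$, it
  suffices to prove that $S_f^2=0$. For any polynomial~$h$ of degree~$\le n$,
  \eqref{eq:S} gives
  \begin{equation}\label{eq:Sq}
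    S_f(q^h)=\tfrac12\langle\Bz(h,f)\rangle.
  \end{equation}
  Hence $S_f^2(U)=\frac12\langle\Bz(f,f)\rangle=0$. Next,
  $S_f[q_i,q_k]=[S_fq_i,q_k]+[S_fq_k,q_i]$. Therefore
  \begin{equation*}
    S_f^2(q_j)=\tfrac12\sum\mathsf{C}_{ilk}\,[[q_i,q_l],q_k],
  \end{equation*}
  where $\mathsf{C}_{ilk}$ is the coefficient of
  $\lambda_1^i\lambda_2^l\lambda_3^k$ in
  \begin{equation*}
    \mathsf{C}=\frac{\Bz_j(\lambda_1,\lambda_3)\,f(\lambda_2)
      -\Bz_j(\lambda_2,\lambda_3)\,f(\lambda_1)}{\lambda_1-\lambda_2}.
  \end{equation*}
  Let $r=\lambda^j/f$. In the notation of divided differences,
  $\Bz_j=f(\lambda_1)f(\lambda_2)\,r[\lambda_1,\lambda_2]$, and so
  \begin{equation*}
    \mathsf{C}=f(\lambda_1)\,f(\lambda_2)\,f(\lambda_3)\,
    r[\lambda_1,\lambda_2,\lambda_3].
  \end{equation*}
  This is symmetric in all three variables. By the Jacobi identity,
  $S_f^2(q_j)=0$.

  \emph{Step 3: the brackets.} By~\eqref{eq:Sq}, $S_g(q^g)=0$ and
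  $S_f(q^g)=-S_g(q^f)$. Thus $\mathbf{X}=S_g$ and $S=S_f$
  satisfy~\eqref{eq:regular} for the operator~$\mathcal{R}_{f/g}$. These lifts
  agree with the coverings~$\pi_h$, because
  $\Bz(\lambda^jh,fh)=h(\lambda_1)h(\lambda_2)\,\Bz(\lambda^j,f)$. Given two
  operators, we bring them to a common denominator. Their Nijenhuis bracket
  then vanishes by~\eqref{eq:anti}.
\end{proof}

\begin{remark}\label{rem:KM}
  Let us compare this result with~\cite[Proposition~7]{KM}. Take $m=2$, $n=1$,
  $g=1$, and $q_0=(\theta,\omega)$. Formulas~\eqref{eq:S} reduce to
  \begin{equation*}
    S_f(U)=f_1q_1+f_0q_0,\quad S_f(q_0)=-\tfrac12f_1[q_0,q_0],\quad
    S_f(q_1)=\tfrac12f_0[q_0,q_0].
  \end{equation*}
  So $S_fS_h(U)=\frac12(h_1f_0-h_0f_1)[q_0,q_0]$, which is visibly
  skew-symmetric in $f$ and~$h$. The computation is the same in the Whitney
  product of two coverings, where each operator has its own copy of~$q_1$.

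  Let $f$ be the first function in~\eqref{eq:KMfamilies}, and put
  $\varepsilon=1+\kappa t+\mu z$. The nonlocal variables $\eta$, $\zeta$
  of~\cite{KM} are related to ours by
  \begin{equation*}
    q^f=\bigl(\varepsilon\,u_s\theta-\eta,\
    \varepsilon\,(v_s\theta-2u_s\omega)-\zeta\bigr).
  \end{equation*}
  We have $S_f(\theta)=\varepsilon\,\theta\theta_s$ and
  $S_f(\omega)=\varepsilon\,(\theta\omega_s+2\theta_s\omega)$. From
  $S_f(q^f)=0$ we get $S_f(\eta)=\varepsilon\,\theta\eta_s$ and
  $S_f(\zeta)=\varepsilon J$, where
  \begin{equation*}
    J=S_f(v_s\theta-2u_s\omega)
    =\theta\zeta_s+2\eta_s\omega+6\,\varepsilon\,u_s\,\omega\theta_s.
  \end{equation*}
  These are precisely the lifts of~\cite[Lemma~1]{KM}.

  Suppose now that the same $\eta$ and $\zeta$ are used for two different
  pairs of parameters. Then the $v$-component of the bracket comes out as
  \begin{equation*}
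    (\varepsilon_2-\varepsilon_1)J_1+(\varepsilon_1-\varepsilon_2)J_2
    =-6\,(\varepsilon_1-\varepsilon_2)^2\,u_s\,\omega\theta_s,
  \end{equation*}
  which is the value reported in~\cite{KM}. But the equations that define
  $\eta$ and~$\zeta$ depend on $\kappa$ and~$\mu$, so the variables belonging
  to different parameters cannot be identified. In a covering that carries
  both operators, the bracket is zero.\hfill$\diamond$
\end{remark}

\section{Conclusions}\label{sec:concl}

We end with three comments on the scope of the results.
\begin{enumerate}
\item The proof of Proposition~\ref{prop:nij} uses nothing specific to vector
  fields. The fields~\eqref{eq:S} are anticommuting symmetries for the
  equation $U_{yz}-U_{tx}+[U_x,U_y]=0$ with values in any Lie algebra. They
  also restrict to any reduction by translations that preserve~$f$. For
  example, polynomials in $\lambda$ and $y+\lambda t$ survive in the 4D
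  reduction $U_s=U_x$.
\item The classification of symmetries does not pass to reductions, whose
  cotangent equations have more higher symmetries, see~\cite{BKMV14}. To treat
  them in all orders, one needs analogs of Lemma~\ref{lem:symbol} in
  dimensions three and four.
\item Proposition~\ref{prop:ro} describes all recursion operators realized on
  the towers~$\W_n$. Whether other coverings give essentially new operators
  remains open; cf.\ the conjecture in~\cite{JV}.
\end{enumerate}

\end{document}
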